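\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{r}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\srr}{srr}

\title{Signed Rectangle Rank: A Short Modular Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hambardzumyan, Lovett and Shirley reformulated the log-rank conjecture by showing that a Boolean matrix of rank $r$ is a signed sum of $O(r\log r)$ all-1 rectangles. We give a shorter proof, with the explicit bound $4r\log_2(2r)$.

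The idea is to look for the decomposition only modulo $4r^2$. The columns then lie in a fixed finite group, and the decomposition comes from doubling a set until it can be doubled no more. The resulting congruence involves only numbers below the modulus, so it is an equality.
\end{abstract}

\section{Introduction}

The log-rank conjecture predicts that a Boolean matrix of small rank has a simple combinatorial description. Call a matrix \emph{primitive} if it is the outer product of two nonzero Boolean vectors, that is, the indicator of a rectangle. For a Boolean matrix $M$, write $\rk(M)$ for its real rank and $\p(M)$ for its \emph{partitioning number}, the least number of primitive matrices that add up to $M$. All logarithms are to base $2$.

\begin{conjecture}[Log-rank conjecture \cite{LS}]\label{conj:logrank}
Every Boolean matrix $M$ satisfies $\log \p(M)\le(\log \rk(M))^{O(1)}$.
\end{conjecture}

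The conjecture remains open. Sudakov and Tomon \cite{ST}, sharpening a bound of Lovett \cite{Lov}, proved that $\log\p(M)\le O(\sqrt{\rk(M)})$.

Hambardzumyan, Lovett and Shirley \cite{HLS} asked what happens when rectangles may also be subtracted. Their \emph{signed rectangle rank} $\srr(M)$ is the least number of terms in an expression $M=\pm R_1\pm\dots\pm R_t$ with every $R_i$ primitive. They proved that $\srr(M)\le O(r\log r)$ for $r=\rk(M)$. Since also $r\le\srr(M)$, Conjecture~\ref{conj:logrank} is unchanged when rank is replaced by signed rectangle rank. This note gives a simpler proof of their theorem, in the following form.

\begin{theorem}[Main Theorem]\label{thm:main}
If $M$ is a Boolean matrix of rank $r\ge1$, then
\[ \srr(M)\le 4r\log(2r). \]
\end{theorem}

\paragraph*{Integers vs.~residues.}
The proof in \cite{HLS}, the only earlier one we know, works over the integers. It takes a maximal set of columns with distinct subset sums and proves two claims about it. The first bounds its size $s$. The range of the sums grows with $s$, so one forms the matrix of all subset sums, finds $r$ rows that determine it, counts the patterns on those rows, and solves $2^s\le(s+1)^r$ for $s$. The second analyzes a collision between two subset sums to express each remaining column with coefficients in $\{-1,0,1\}$. These coefficients are then split by sign.

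We work modulo $q$, where all the sums lie in one group of order at most $q^r$, fixed in advance. The count and the implicit inequality are replaced by the fact that a subset of a group is no larger than the group. The collision analysis and the splitting are not needed, because the stopping condition of our process is already the identity we want. The only added step is to notice that congruent numbers in $\{0,\dots,q-1\}$ are equal.

\paragraph*{Related arguments.}
We take from \cite{HLS} the plan of building the rectangles from a few columns of $M$, and our columns, like theirs, turn out to have distinct subset sums. The doubling process is the cube construction of Babai and Szemer\'edi \cite{BS}. The bound $r\log q$ for sets with distinct subset sums in an abelian group of rank $r$ and exponent $q$ appears in Lev and Yuster \cite[Theorem~3]{LY}. Fiorini, Macchia and Pashkovich \cite{FMP} used a related greedy process to generate the column lattice by $r+r\log r$ columns, without bounding the coefficients. Our contribution is the observation that Theorem~\ref{thm:main} reduces to a single congruence, which the standard doubling process supplies. We use none of these results as a black box.

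\paragraph*{Organization.}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:sets} and~\ref{sec:tensors} read off from it two further results of \cite{HLS}, on set systems and on tensors.

\section{Proof of the Main Theorem}\label{sec:main}

Fix $M\in\{0,1\}^{m\times n}$ of rank $r\ge1$. We use one textbook fact: a subgroup of $\Z^m$ whose real span has dimension $r$ is generated by $r$ vectors.

\begin{claim}\label{cl:mod}
For every integer $q\ge2$, there are an $m\times k$ matrix $C$ consisting of $k\le r\log q$ columns of $M$, and matrices $A,B\in\{0,1\}^{k\times n}$, such that
\[ M+CB\equiv CA \pmod q. \]
\end{claim}

\begin{proof}
The columns of $M$ are integer combinations of $r$ integer vectors, so modulo $q$ they lie in a group $G\subseteq(\Z/q\Z)^m$ of order at most $q^r$.

Start with $P=\{0\}\subseteq G$. While some column $c$ of $M$ makes $P+c$ disjoint from $P$, select $c$ and replace $P$ by $P\cup(P+c)$. Each step doubles $|P|$, so the process stops after $k\le\log|G|\le r\log q$ steps.

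Let $C$ be the matrix of selected columns, so that $P=\{Ca \bmod q: a\in\{0,1\}^k\}$. As the process has stopped, every column $c$ of $M$ satisfies $c+Cb\equiv Ca\pmod q$ for some $a,b\in\{0,1\}^k$. Let these be the corresponding columns of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=4r^2$ in Claim~\ref{cl:mod}. Then $k\le 2r\log(2r)\le 2r^2$, so $k+1<q$. The entries of $M+CB$ and of $CA$ lie in $\{0,\dots,k+1\}$ and agree modulo $q$, so they are equal:
\begin{equation}\label{eq:main}
M=CA-CB.
\end{equation}
Each of $CA$ and $CB$ is a sum of $k$ outer products of Boolean vectors, and each such product is primitive or zero. Hence $\srr(M)\le 2k\le 4r\log(2r)$.
\end{proof}

\begin{remark}
Whether $\srr(M)\le O(r)$ is asked in \cite{HLS}, and we do not settle this. The obstacle noted there applies to our proof too. Lindstr\"om \cite{Lin} constructed $\Theta(r\log r)$ vectors in $\{0,1\}^r$ with distinct subset sums. If these are the columns of $M$, then none is a $\{-1,0,1\}$-combination of the others, so $C$ must contain them all.
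\end{remark}

\section{Passing to cross-intersecting set systems}\label{sec:sets}

In \cite{HLS}, the log-rank conjecture is shown to be equivalent to a conjecture of Lovett and of Singer and Sudan on pairs of set families with only two cross-intersection sizes. The Main Theorem serves there to encode a low-rank matrix by such a pair on a small universe. Identity \eqref{eq:main} gives an encoding in one step.

\begin{corollary}
Let $M\in\{0,1\}^{m\times n}$ have rank $r\ge1$. For some $k\le 2r\log(2r)$, there are sets $S_1,\dots,S_m,T_1,\dots,T_n\subseteq[3k]$ with $|S_x\cap T_y|=M(x,y)+k$ for all $x,y$.
\end{corollary}

\begin{proof}
Write $J$ for an all-ones matrix of the appropriate shape. By \eqref{eq:main},
\[
M+kJ=\begin{pmatrix} C & C & J-C\end{pmatrix}\begin{pmatrix} A\\ J-B\\ J\end{pmatrix}.
\]
Both factors are Boolean. Let $S_x$ be the support of row $x$ of the first, and $T_y$ the support of column $y$ of the second.
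\end{proof}

\section{Extending the proof to tensors}\label{sec:tensors}

A \emph{primitive tensor} is the indicator of a nonempty product set. The \emph{tensor rank} of $T$ is the least number of terms in a sum of products $v_1(x_1)\cdots v_\ell(x_\ell)$ of real functions that equals $T$. The following is the tensor theorem of \cite{HLS}, with an explicit constant.

\begin{theorem}
Let $\ell\ge2$, and let $T:[n_1]\times\dots\times[n_\ell]\to\{0,1\}$ have tensor rank $r\ge1$. Then $T$ is a signed sum of at most $(4r\log(2r))^{\ell-1}$ primitive tensors.
\end{theorem}

\begin{proof}
For $\lambda\in\{2,\dots,\ell\}$, view $T$ as a matrix whose columns are indexed by $x_\lambda$ and whose rows are indexed by the other coordinates. Its rank is between $1$ and $r$. So \eqref{eq:main} gives a set $Y_\lambda\subseteq[n_\lambda]$ of size at most $2r\log(2r)$, and Boolean functions $A_\lambda,B_\lambda$ on $Y_\lambda\times[n_\lambda]$, with
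\[
T(x_1,\dots,x_\ell)=\sum_{y\in Y_\lambda}T(x_1,\dots,x_{\lambda-1},y,x_{\lambda+1},\dots,x_\ell)\,\bigl(A_\lambda(y,x_\lambda)-B_\lambda(y,x_\lambda)\bigr).
\]
Substituting these identities into one another yields
\[
T(x_1,\dots,x_\ell)=\sum_{y_2\in Y_2,\dots,y_\ell\in Y_\ell}T(x_1,y_2,\dots,y_\ell)\prod_{\lambda=2}^{\ell}\bigl(A_\lambda(y_\lambda,x_\lambda)-B_\lambda(y_\lambda,x_\lambda)\bigr).
\]
Expanding gives $\prod_{\lambda=2}^{\ell}(2|Y_\lambda|)\le(4r\log(2r))^{\ell-1}$ terms. Up to sign, each is a product of Boolean functions of single coordinates, and so is primitive or zero.
\end{proof}

\end{document}
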